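\documentclass[centertags, reqno]{amsart}
\usepackage{amssymb}
\usepackage{times}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\mr}{{\mathbb R}}
\newcommand{\mc}{{\mathbb C}}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\num}{\operatorname{Num}}
\newcommand{\dom}{\operatorname{Dom}}

\begin{document}

\title[Boundary eigenvalues of Schr\"odinger operators]{An elementary proof of Hansmann's theorem on boundary eigenvalues of non-selfadjoint Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Hansmann's criterion for the absence of eigenvalues of $-\Delta+V$ on the boundary of the numerical range, and we remove one of its hypotheses. The required unique continuation theorem for $L^{\nu/2}_{loc}$ potentials is derived from the Sobolev inequality and the Riesz--Thorin theorem.
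\end{abstract}

\maketitle

\section{Introduction}

A basic way to locate the eigenvalues of a Schr\"odinger operator $H=-\Delta+V$ in $L^2(\mr^\nu)$ with a complex potential is to observe that they belong to the numerical range
$$ \num(H)=\{\langle Hf,f\rangle : f\in\dom(H),\ \|f\|=1\}. $$
Those lying on the boundary of this set in $\mc$ are called \textit{boundary eigenvalues}. Hansmann \cite{H14} showed that they are very rare. His main theorem says that, under mild conditions on $V$, a boundary eigenvalue with imaginary part $b$ forces $\{x:\Im(V(x))=b\}$ to meet every non-empty open set in a set of positive measure. The purpose of this note is to give a simpler proof of this result (Theorem \ref{thm:main} below).

The proof in \cite{H14}, which is the only one we know of, has two parts. The first shows that an eigenfunction for a boundary eigenvalue vanishes wherever $\Im(V)\neq b$. For this, a theorem of Hildebrandt \cite{Hi} is extended to unbounded operators, by means of the convexity of the numerical range, a supporting line, a selfadjoint extension and its square root. The extension needs $\dom(H)\subset\dom(H^*)$, and this in turn calls for an extra hypothesis on $\Im(V)$ and a study of the operators $H^*$, $\Re(H)$ and $\Im(H)$. We will instead differentiate the Rayleigh quotient once. All of the steps just listed then disappear, and so does the extra hypothesis.

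The second part is unique continuation for potentials in $L^{\nu/2}_{loc}$. The depth of the theorem lies here, and no proof can avoid it (Remark \ref{rem:necessary}). In \cite{H14} it is obtained from $L^q$ elliptic regularity and the theorem of Jerison and Kenig \cite{JK}, which rests on complex interpolation of an analytic family of operators. Other approaches use Fourier restriction estimates together with dyadic decompositions \cite{KRS,JKL}, or spectral cluster estimates (see \cite{CT} for a recent account). Sawyer's pointwise method \cite{Sa} covers Kato class potentials for $\nu\leq 3$, but not all of $L^{3/2}_{loc}(\mr^3)$.

We will prove what is needed from scratch. Like Kenig, Ruiz and Sogge \cite{KRS}, we reduce the problem to an estimate for the Fourier multiplier $1/P$, where $P(\xi)=|\xi|^2-1+2i\xi_1$. We then write
\begin{equation}\label{eq:idea}
\frac1{P}=-i\sigma\int_0^\infty e^{i\sigma tP}\,dt,\qquad \sigma=\sgn(\xi_1),
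\end{equation}
and cut the integral at $t=1$. The piece $t\leq1$ is controlled by the Sobolev inequality, and the piece $t\geq 1$ by the decay of the free Schr\"odinger kernel.

Sections \ref{sec:hil} and \ref{sec:ucp} treat Hildebrandt's theorem and unique continuation, and Section \ref{sec:main} combines them. A reader who takes unique continuation for granted, as \cite{H14} does, can skip the proofs in Section \ref{sec:ucp}; about twenty lines of proof then remain.

\section{Hildebrandt's theorem}\label{sec:hil}

Let $Z$ be any linear operator in a complex Hilbert space, with inner product linear in the first argument. Its numerical range and its boundary eigenvalues are defined as above.

\begin{thm}\label{thm:hil}
If $\lambda$ is a boundary eigenvalue of $Z$ with eigenvector $f$, then
$$ \langle Zg,f\rangle=\lambda\langle g,f\rangle\qquad\text{for all } g\in\dom(Z). $$
\end{thm}

\begin{proof}
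Let $\|f\|=1$ and put $c=\langle (Z-\lambda)g,f\rangle$. Since $(Z-\lambda)f=0$, for small $z\in\mc$ we have
$$ R(z):=\frac{\langle Z(f+zg),f+zg\rangle}{\|f+zg\|^2}=\lambda+cz+O(|z|^2). $$
As a map of the real plane, $R$ is smooth near $0$, and its Jacobian at $0$ is $|c|^2$. If $c\neq0$, then by the inverse function theorem the values of $R$ fill a neighborhood of $\lambda$. This is impossible, because these values lie in $\num(Z)$.
\end{proof}

\begin{rem}
For densely defined $Z$ the conclusion reads $f\in\dom(Z^*)$ and $Z^*f=\overline\lambda f$. This is due to Hildebrandt \cite{Hi} for bounded $Z$, and to Hansmann \cite[Theorem 1]{H14} for closed $Z$ with $\dom(Z)\subset\dom(Z^*)$. Viewing boundary points of the numerical range as critical values of the Rayleigh quotient is a familiar idea for matrices, see \cite{JAG}.
\end{rem}

\section{The unique continuation theorem}\label{sec:ucp}

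We fix an exponent $p$ with
\begin{equation}\label{eq:p}
p=1\ \text{ if }\nu=1,\qquad 1<p<3/2\ \text{ if }\nu=2,\qquad p=\nu/2\ \text{ if }\nu\geq3.
\end{equation}
Define $q\in(2,\infty]$ by $1/p+2/q=1$, so that its conjugate exponent satisfies $1/q'=1/p+1/q$. We write $H^s$ for the $L^2$-based Sobolev spaces on $\mr^\nu$. The Sobolev inequality and its dual give continuous embeddings
\begin{equation}\label{eq:sob}
H^1\subset L^q\qquad\text{and}\qquad L^{q'}\subset H^{-1}.
\end{equation}

\begin{thm}\label{thm:ucp}
Let $W\in L^p_{loc}(\mr^\nu)$, and let $f\in H^1_{loc}(\mr^\nu)$ satisfy $\Delta f=Wf$ in the sense of distributions. If $f$ vanishes a.e.\ on a non-empty open set, then $f=0$.
\end{thm}

This is a known result \cite{JK,KRS}. We will deduce it from the following Carleman inequality, which for $\nu\geq3$ is due to Kenig, Ruiz and Sogge \cite{KRS}. Our contribution in this section is the proof of the inequality.

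\begin{lemma}\label{lem:carleman}
There is a constant $C_0=C_0(\nu,p)$ such that
\begin{equation}\label{eq:carleman}
\|e^{\tau x_1}u\|_q\leq C_0\|e^{\tau x_1}\Delta u\|_{q'}
\end{equation}
for all $\tau\geq1$ and all compactly supported $u\in H^1$ with $\Delta u\in L^{q'}$.
\end{lemma}

In the proof we write $\hat\varphi(\xi)=\int e^{-ix\cdot\xi}\varphi(x)\,dx$, and $m(D)$ denotes the Fourier multiplier with symbol $m$. Besides (\ref{eq:sob}) we need two textbook facts, see \cite[Sections IX.4 and IX.7]{RS}.
\begin{enumerate}
\item[(i)] (Free Schr\"odinger kernel.) For $t>0$, the inverse Fourier transform of $e^{\pm it|\eta|^2}$, $\eta\in\mr^d$, is a function of constant modulus $(4\pi t)^{-d/2}$.
\item[(ii)] (Riesz--Thorin.) A linear operator of norm at most $1$ on $L^2$, and at most $A$ from $L^1$ to $L^\infty$, has norm at most $A^{1-2/q}=A^{1/p}$ from $L^{q'}$ to $L^q$.
\end{enumerate}

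\begin{proof}[Proof of Lemma \ref{lem:carleman}]
By mollification we may assume $u\in C_c^\infty$. We may also assume $\tau=1$, since this case, applied to $u(x/\tau)$, gives (\ref{eq:carleman}) with the constant $C_0\tau^{\nu/p-2}\leq C_0$. For $\nu=1$ the claim follows from $u(x)=\int_x^\infty(y-x)u''(y)\,dy$ and $y-x\leq e^{y-x}$.

Let $\nu\geq2$. Put $v=e^{x_1}u$ and $h=-e^{x_1}\Delta u$. Then $\hat h=P\hat v$ with $P(\xi)=|\xi|^2-1+2i\xi_1$, and we must bound $\|v\|_q$ by a multiple of $\|h\|_{q'}$. For $t\geq 0$ and $\sigma=\sgn(\xi_1)$ let
$$ m_t=-i\sigma e^{i\sigma tP},\qquad\text{so that}\qquad |m_t|=e^{-2t|\xi_1|}\quad\text{and}\quad P\int_0^Tm_t\,dt=1-e^{i\sigma TP} $$
whenever $\xi_1\neq0$. By dominated convergence, $\hat h\int_0^Tm_t\,dt=(1-e^{i\sigma TP})\hat v$ tends to $\hat v$ in $L^1$ as $T\to\infty$. Hence $\int_0^Tm_t(D)h\,dt\to v$ pointwise, and Minkowski's inequality gives
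\begin{equation}\label{eq:split}
\|v\|_q\leq\|M(D)h\|_q+\int_1^\infty\|m_t(D)h\|_q\,dt,\qquad\text{where } M=\int_0^1m_t\,dt.
\end{equation}

For the first term, note that $|M|\leq1$ and $|PM|\leq2$. Since $1+|\xi|^2\leq|P|+2$, it follows that $(1+|\xi|^2)|M|\leq4$. Thus $M(D)$ is bounded from $H^{-1}$ to $H^1$, and by (\ref{eq:sob}) it is bounded from $L^{q'}$ to $L^q$.

For the second term, write $\xi=(\xi_1,\eta)\in\mr\times\mr^{\nu-1}$ and
$$ m_t(\xi)=a_t^+(\xi_1)e^{it|\eta|^2}+a_t^-(\xi_1)e^{-it|\eta|^2}, $$
where $a_t^\pm$ has modulus $e^{-2t|\xi_1|}$ for $\pm\xi_1>0$ and vanishes elsewhere. The inverse Fourier transform of $a_t^\pm$ is bounded by $(2\pi)^{-1}\|a_t^\pm\|_1=(4\pi t)^{-1}$. So by (i), $m_t(D)$ is convolution with a function bounded by $2(4\pi t)^{-(\nu+1)/2}\leq t^{-(\nu+1)/2}$. It is also a contraction on $L^2$, and (ii) yields
$$ \|m_t(D)h\|_q\leq t^{-(\nu+1)/(2p)}\|h\|_{q'}. $$
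The right-hand side is integrable over $[1,\infty)$ because $2p<\nu+1$.
\end{proof}

\begin{rem}
The ingredients of this proof are classical. Kato \cite{K66} obtained resolvent bounds by integrating the dispersive estimate in time. Choosing the direction of time according to the sign of a frequency, as in (\ref{eq:idea}), is a standard device in Carleman inequalities for the time-dependent Schr\"odinger equation, cf.\ \cite{KS,IK}. We have not found the derivation of (\ref{eq:carleman}) from the splitting (\ref{eq:split}) in the literature.
\end{rem}

The passage from the lemma to the theorem is the reflection argument of \cite{KRS}. It uses Kelvin's formula
$$ \Delta\big(|x|^{2-\nu}f(x/|x|^2)\big)=|x|^{-2-\nu}(\Delta f)(x/|x|^2)\qquad\text{on }\mr^\nu\setminus\{0\}. $$
For smooth $f$ this follows from the chain rule, in every dimension. By mollification it holds in the sense of distributions whenever $f$ and $\Delta f$ are locally integrable.

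\begin{proof}[Proof of Theorem \ref{thm:ucp}]
Suppose that $f\neq0$. Choose a point outside the (essential) support of $f$, and a point of the support nearest to it. After an isometry and a dilation, these points are $0$ and $e_1=(1,0,\ldots,0)$. The function $g(x)=|x|^{2-\nu}f(x/|x|^2)$ then lies in $H^1_{loc}(\mr^\nu\setminus\{0\})$, vanishes for $|x|>1$, and has $e_1$ in its support. Away from the origin it satisfies
$$ \Delta g=Ug,\qquad\text{where } U(x)=|x|^{-4}W(x/|x|^2)\in L^p_{loc}(\mr^\nu\setminus\{0\}). $$
Let $u=\chi(x_1)g$, where $\chi$ is smooth, $\chi=0$ on $(-\infty,1/4]$ and $\chi=1$ on $[1/2,\infty)$. Then $u\in H^1$ is supported in the closed unit ball, and $\Delta u=Uu+2\chi'\partial_1g+\chi''g$ lies in $L^{q'}$ by (\ref{eq:sob}) and H\"older's inequality.

Choose $s\in(1/2,1)$ so close to $1$ that $C_0\|U\|_{L^p(K)}\leq1/2$ for the cap $K=\{|x|\leq1,\ x_1>s\}$, and put $w_\tau=e^{\tau(x_1-s)}$. On $\{x_1>s\}$ we have $\Delta u=\mathbf 1_KUu$, and on $\{x_1\leq s\}$ we have $w_\tau\leq1$. Lemma \ref{lem:carleman} and H\"older's inequality therefore give
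$$ \|w_\tau u\|_q\leq C_0\|w_\tau\Delta u\|_{q'}\leq\tfrac12\|w_\tau u\|_q+C_0\|\Delta u\|_{q'}\qquad(\tau\geq 1). $$
All terms are finite, so $\|w_\tau u\|_q$ stays bounded as $\tau\to\infty$. This forces $g=u=0$ a.e.\ on $\{x_1>s\}$, contrary to $e_1\in\supp(g)$.
\end{proof}

\section{The Schr\"odinger operator}\label{sec:main}

Let $\nu\geq 1$ and let $V:\mr^\nu\to\mc$ be measurable. We use two of the three assumptions of \cite{H14}, and we keep their labels.
\begin{enumerate}
\item[(A1)] There are $\alpha\in[0,1)$ and $\beta\geq0$ such that every $f\in H^1$ satisfies $V|f|^2\in L^1$ and
$$ \Big|\int V|f|^2\,dx\Big|\leq\alpha\|\nabla f\|_2^2+\beta\|f\|_2^2. $$
\item[(A3)] If $\nu\geq3$, then $\Re(V)\in L^{\nu/2}_{loc}$. If $\nu=2$, then $\Re(V)\in L^p_{loc}$ for some $p>1$.
\end{enumerate}
Assumption (A1) implies $V\in L^1_{loc}$. So in every dimension the two assumptions give $\Re(V)\in L^p_{loc}$ for some $p$ as in (\ref{eq:p}); for $\nu=2$ we decrease $p$ if necessary.

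By (A1), the form
$$ \E(f,g)=\langle\nabla f,\nabla g\rangle+\int Vf\overline g\,dx,\qquad\dom(\E)=H^1, $$
is closed and sectorial. We let $H$ be the $m$-sectorial operator associated with it. By the first representation theorem \cite[Theorem VI.2.1]{K}, $\dom(H)$ is dense in $\dom(\E)$ for the form norm, and $\E(f,g)=\langle Hf,g\rangle$ whenever $f\in\dom(H)$ and $g\in\dom(\E)$.

\begin{prop}\label{prop}
Assume (A1), and let $f$ be an eigenfunction of $H$ for a boundary eigenvalue $\lambda=a+ib$. Then $(\Im(V)-b)f=0$ a.e., and $\Delta f=(\Re(V)-a)f$ in the sense of distributions.
\end{prop}

\begin{proof}
For all $g\in\dom(\E)$ we have
$$ \E(f,g)=\lambda\langle f,g\rangle\qquad\text{and}\qquad\E(g,f)=\lambda\langle g,f\rangle. $$
The first identity is the eigenvalue equation. The second holds for $g\in\dom(H)$ by Theorem \ref{thm:hil} and extends by density. Moreover $Vf\in L^1_{loc}$, since $2|Vf|\leq|V|+|V||f|^2$. Taking $g\in C_c^\infty$ and conjugating the second identity, we obtain
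$$ \Delta f=(V-\lambda)f\qquad\text{and}\qquad\Delta f=(\overline V-\overline\lambda)f. $$
The difference and the sum of these equations give the two assertions.
\end{proof}

We can now prove Hansmann's theorem.

\begin{thm}\label{thm:main}
Assume (A1) and (A3), and let $a+ib$ be a boundary eigenvalue of $H$. Then $\{x\in\Omega:\Im(V(x))=b\}$ has positive Lebesgue measure for each non-empty open set $\Omega\subset\mr^\nu$.
\end{thm}

\begin{proof}
Let $f\in H^1\setminus\{0\}$ be a corresponding eigenfunction. If the set were null for some $\Omega$, Proposition \ref{prop} would give $f=0$ a.e.\ on $\Omega$, as well as $\Delta f=Wf$ with $W=\Re(V)-a\in L^p_{loc}$. Theorem \ref{thm:ucp} would then give $f=0$.
\end{proof}

\begin{rem}
Theorem \ref{thm:main} is \cite[Theorem 7]{H14} without the assumption (A2) made there, namely that $\Im(V)f\in L^2$ for all $f\in\dom(H)$. Hansmann later noted \cite[Section 5]{H15} that (A1) can be relaxed: it is enough that $V\in L^1_{loc}$ and that $\E$ is closed and sectorial on $\{f\in H^1:V|f|^2\in L^1\}$. The proofs above apply unchanged in that setting, again without (A2).
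\end{rem}

\begin{rem}\label{rem:necessary}
Every proof of the theorem also proves unique continuation for eigenfunctions. Indeed, let $W$ be a real potential satisfying (A1) and (A3), and suppose that an eigenfunction $f$ of $-\Delta+W$ vanishes on a non-empty open set $\Omega$. Then $V=W+i\mathbf 1_\Omega$ satisfies (A1)--(A3), and $f$ is an eigenfunction of $H$ with a real eigenvalue. This is a boundary eigenvalue, since $\num(H)$ lies in the closed upper half-plane. As $\Im(V)=1$ on $\Omega$, this contradicts the theorem with $b=0$.
\end{rem}

\end{document}
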